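\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{{\mathcal T}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\from}{\colon\thinspace}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\oU}{\overline U}
\newcommand{\oB}{\overline B}
\newcommand{\Teich}{Teichm\"uller\ }
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the rigidity of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eskin--Masur--Rafi and of Bowditch that the
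\Teich metric is quasi-isometrically rigid. It uses the elementary topology of
asymptotic cones in place of coarse differentiation or coarse medians.
\end{abstract}
\maketitle

\section{Introduction and main theorem}

The purpose of this paper is to reprove, with few tools, that the large-scale geometry
of \Teich space determines its isometries. Let $S$ be a connected orientable surface of
finite hyperbolic type, with genus $g$ and $p$ punctures. Its complexity is
\[
\xi(S)=3g+p-3 .
\]
We write $\T(S)$ for its \Teich space and $d$ for the \Teich metric.

\begin{theorem}[\cite{EMR18}, \cite{Bow16}]\label{Thm:Main}
Let $\xi(S)\ge 2$. Given $K\ge1$ and $C\ge0$, there is $D=D(S,K,C)$ with the following
property. For each $(K,C)$--quasi-isometry $f\from\T(S)\to\T(S)$ there is an isometry
$\Psi$ of $\T(S)$ such that
\[
d\big(f(x),\Psi(x)\big)\le D\qquad\text{for all }x\in\T(S).
\]
\end{theorem}

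Here a $(K,C)$--quasi-isometry is a map with $C$--dense image that satisfies
\[
\tfrac1K\,d(x,y)-C\le d\big(f(x),f(y)\big)\le K\,d(x,y)+C .
\]

\subsection*{History and related results}
Quasi-isometric rigidity for irreducible symmetric spaces of higher rank is due to
Kleiner--Leeb \cite{KL97}, with a second proof by Eskin--Farb \cite{EF97}. For mapping
class groups it is due to Behrstock--Kleiner--Minsky--Mosher \cite{BKMM12} and
Hamenst\"adt \cite{Ham05}.

Theorem~\ref{Thm:Main} was proved independently by Eskin--Masur--Rafi \cite{EMR18} and
by Bowditch \cite{Bow16}. The first proof uses the coarse differentiation and quasi-flat
results of \cite{EMR17}, a quantitative splitting theorem, and an induction over
truncated \Teich spaces of disconnected surfaces. The second uses a coarse median
structure on $\T(S)$ and builds on the theory developed for mapping class groups in
\cite{Bow18}. Both depend on the machinery of subsurface projections.

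We use none of these tools, and we do not use the rigidity of the mapping class group.
Apart from textbook facts, we quote three results: Minsky's product regions theorem,
Minsky's contraction theorem for cobounded geodesics, and the theorem of Ivanov, Korkmaz
and Luo on automorphisms of the curve complex.

Much of our plan is that of \cite{EMR18}: show that points of maximal rank are
preserved, split the map near them, pass to cusps and then to the curve complex, and
deduce control on the thick part. The splitting in \S\ref{Sec:Splitting} is a local form
of the results of \cite{KL97} and \cite{KKL98} on products of trees. We include a proof,
which follows their method; see \cite{Bow18} for a generalization to median spaces.
Local homology of asymptotic cones is a main tool in \cite{KL97} and \cite{BKMM12}. The
passage from contraction to cut points is familiar from \cite{Beh06}, and the product
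structure of cones at thin points is described in \cite{Dur15}. The savings here come
from three observations. The rank of a point is the lowest degree of its local homology.
Cusps are recognized by the completeness of certain leaves. Finally, these same leaves
force a homeomorphism of a cone with bounded displacement to be the identity.

\subsection*{Reduction to two statements}
Fix $o\in\T(S)$. We say that $f$ has \emph{sublinear displacement} if
$d(x,f(x))/d(o,x)\to0$ as $d(o,x)\to\infty$. Theorem~\ref{Thm:Main} is the combination
of the next two theorems, in which $\xi(S)\geq 2$. Only the second involves uniform
constants.

\begin{theorem}\label{Thm:Sublinear}
For each quasi-isometry $f$ of $\T(S)$ there is an isometry $\Psi$ such that
$\Psi^{-1}\circ f$ has sublinear displacement.
\end{theorem}

\begin{theorem}\label{Thm:Bounded}
There is $D=D(S,K,C)$ such that every $(K,C)$--quasi-isometry of $\T(S)$ with sublinear
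displacement moves each point by at most $D$.
\end{theorem}

\subsection*{Outline of the proof}
Section~\ref{Sec:Background} collects what we quote. Near each of its points, an
asymptotic cone of $\T(S)$ is a product of spaces, each of which is cut by the
corresponding coordinate of the point. In Section~\ref{Sec:Rank} we recover the number
of factors from the K\"unneth formula. Where this number is maximal the factors are
trees, and in Section~\ref{Sec:Splitting} we show that homeomorphisms preserve arcs that
move in only one factor. In Section~\ref{Sec:Cusps} we observe that a whole pants
decomposition is short exactly when no such arc can run into the set of lower rank. This
yields an automorphism of the curve complex, and hence the isometry $\Psi$. In
Section~\ref{Sec:Displacement} we prove Theorems~\ref{Thm:Sublinear} and
\ref{Thm:Bounded}, in both cases by locating a point as the center of a tripod.

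\section{Background}\label{Sec:Background}

Throughout, $\T=\T(S)$ and $n=\xi(S)\ge2$. The \Teich spaces of the twice-punctured
torus and the five-times punctured sphere are isometric, so we assume that $S$ is not
the twice-punctured torus. The upper half-plane $\HH$ has the metric of curvature $-4$,
so that $\T(W)$ is isometric to $\HH$ when $\xi(W)=1$. All products have the sup metric.
Curves are isotopy classes of essential, non-peripheral simple closed curves, and
$\ell_x(\alpha)$ is the hyperbolic length of $\alpha$ at $x$.

\subsection{Lengths of curves}\label{Sec:Lengths}
Fix $\ep>0$ so small that two curves of length at most $\ep$ never cross, and so small
that Theorem~\ref{Thm:Product} below applies. A point of a \Teich space is \emph{thick}
if every curve has length at least $\ep$. In particular, a point is thick if all curves
of some pants decomposition have length exactly $\ep$. The \emph{depth} of $\alpha$ at
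$x$ is
\[
\tau_\alpha(x)=\max\Big\{0,\ \frac12\log\frac{\ep}{\ell_x(\alpha)}\Big\}.
\]
We use the following classical facts; see \cite{Bus92}, \cite{FM12} and, for (d),
\cite{Ker83}.
\begin{itemize}
\item[(a)] (Wolpert) The function $\frac12\log\ell_x(\alpha)$ is $1$--Lipschitz in $x$.
Hence so is $\tau_\alpha$.
\item[(b)] (Bers) Every point has a pants decomposition whose lengths are bounded in
terms of $S$.
\item[(c)] (Mumford) The mapping class group acts cocompactly on the thick points.
\item[(d)] If finitely many curves fill $S$, then the set where their lengths are at
most a given constant is compact.
\item[(e)] If the Fenchel--Nielsen length of $\alpha$ tends to $0$ and the other
coordinates are fixed, then each curve disjoint from $\alpha$ keeps bounded length.
\end{itemize}

\subsection{Product regions}
For each pants decomposition $P$, choose Fenchel--Nielsen coordinates
$(s_\alpha,\ell_\alpha)_{\alpha\in P}$, normalized so that a Dehn twist about $\alpha$
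adds $1$ to $s_\alpha$. We obtain all of these by translating finitely many choices by
mapping classes. Put
\[
x_\alpha=s_\alpha(x)+i/\ell_x(\alpha)\in\HH .
\]
For $\sigma\subset P$, the \emph{pieces} of $\sigma$ are the components of
$S\setminus\sigma$ other than pairs of pants, viewed as punctured surfaces. For a piece
$W$, let $x_W\in\T(W)$ be given by the coordinates of the curves of $P$ inside $W$. Let
$\T_\sigma$ be the set of points where all curves of $\sigma$ have length at most $\ep$,
and let $H=\{\operatorname{Im}z\ge1/\ep\}\subset\HH$.

\begin{theorem}[{Minsky \cite[Theorem 6.1]{Min96a}}]\label{Thm:Product}
For sufficiently small $\ep$, the bijection
\[
\T_\sigma\to\prod_{\alpha\in\sigma}H\times\prod_{W}\T(W),
\qquad x\mapsto\big((x_\alpha),(x_W)\big),
\]
where $W$ runs over the pieces of $\sigma$, changes distances by at most an additive
constant depending only on $S$ and $\ep$.
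\end{theorem}

For $x\in\T_\sigma$ and $\alpha\in\sigma$, the depth $\tau_\alpha(x)$ is the distance
from $x_\alpha$ to $\partial H$.

\begin{lemma}\label{Lem:Near}
If all curves of $P$ have length at most $b$ at $x$, then $d(x,\T_P)$ is bounded in
terms of $b$ and $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ consist of the curves of $P$ of length at most $\ep$. Obtain $x'\in\T_P$
from $x$ by lowering the other length coordinates to $\ep$. For each piece $W$ of
$\sigma$, one product of Dehn twists about curves of $P$ moves both $x_W$ and $x'_W$
into a compact set determined by $b$. Now apply Theorem~\ref{Thm:Product} to $\sigma$.
\end{proof}

\subsection{Contraction and the curve complex}
The axis of a pseudo-Anosov map is a \Teich geodesic with compact image in moduli space.
So Minsky's contraction theorem has the following special case.

\begin{theorem}[Minsky \cite{Min96b}]\label{Thm:Contraction}
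Let $\xi(W)\ge1$ and let $A\subset\T(W)$ be a pseudo-Anosov axis. There is $b$ such
that, whenever $d(x,A)>b$, the closest point projection to $A$ of the ball of radius
$d(x,A)-b$ about $x$ has diameter at most $b$.
\end{theorem}

\begin{theorem}[Ivanov \cite{Iva97}, Korkmaz \cite{Kor99}, Luo \cite{Luo00}]
\label{Thm:Ivanov}
Suppose that $\xi(S)\ge2$ and that $S$ is not the twice-punctured torus. Then every
bijection of the set of curves that preserves disjointness in both directions is induced
by a homeomorphism of $S$.
\end{theorem}

Homeomorphisms of $S$, whether or not they preserve orientation, act on $\T$ by
isometries.

\subsection{Asymptotic cones and trees}
Fix a non-principal ultrafilter $\omega$. Given base points $o_k$ in a metric space and
scales $\lambda_k\to\infty$, the associated \emph{cone} consists of the sequences
$(x_k)$ with $\lim_\omega d(o_k,x_k)/\lambda_k<\infty$. The distance is
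$\lim_\omega d(x_k,y_k)/\lambda_k$, and sequences at distance zero are identified; see
\cite{KL97}. Cones of geodesic spaces are complete and geodesic. A sequence of
$(K,C)$--quasi-isometries $f_k$ induces a homeomorphism from the cone based at $(o_k)$
to the cone based at $(f_k(o_k))$. Coarse inverses of the $f_k$ induce its inverse.

A \emph{direction} at a point of an $\R$--tree is a component of the complement of that
point. By a \emph{branching tree} we mean an $\R$--tree with infinitely many directions
at every point. Every cone of $\HH$ is a branching tree in which all segments extend to
lines. A \emph{tripod} is a union of three non-degenerate segments, its legs, that leave
one point, its center, in different directions.

\begin{lemma}\label{Lem:Tripod}
Let $c\ge0$, and let $Z$ be a tripod in an $\R$--tree $Y$ whose legs are longer than
$c$. If a continuous injection $h\from Z\to Y$ moves each of the three ends of $Z$ by at
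most $c$, then $h$ fixes the center $z$ of $Z$.
\end{lemma}

\begin{proof}
The set $h(Z)$ is a tripod with center $h(z)$. Its ends lie in three different
directions at $z$, so its center is $z$.
\end{proof}

\section{Rank is Topological}\label{Sec:Rank}

In this section we describe a cone $X$ of $\T$ locally as a product, and we show that
the number of factors is a topological invariant. The base points and scales are
arbitrary.

\subsection*{Product regions in the cone}
In the context of $X$, a curve is a sequence $\alpha=(\alpha_k)$ of curves, two
sequences being identified if they agree for $\omega$--almost every $k$. The same
convention applies to pants decompositions and pieces, whose topological types are
almost surely constant. Ordinary curves are the constant sequences. Define
\[
\tau_\alpha(x)=\lim_\omega\tau_{\alpha_k}(x_k)/\lambda_k\in[0,\infty].
\]
This function on $X$ is either $1$--Lipschitz or identically infinite. We call $\alpha$
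\emph{short} at $x$ if $\tau_\alpha(x)>0$, and we write $\sigma(x)$ for the set of such
curves. We call $x$ \emph{thick} if $\sigma(x)=\emptyset$. If $X$ has a thick point,
then all depths in $X$ are finite.

Let $P$ be a pants decomposition and let $\sigma\subset P$. Let $U_\sigma\subset X$ be
the open set where all curves of $\sigma$ are short, and let $\oU_\sigma$ be the closed
set of points represented by sequences $x_k\in\T_{\sigma_k}$. If $\oU_\sigma$ is
non-empty, then Theorem~\ref{Thm:Product} gives isometries
\begin{equation}\label{Eq:Product}
\oU_\sigma\cong\prod_{\alpha\in\sigma}\oB_\alpha\times\prod_WX_W,
\qquad
U_\sigma\cong\prod_{\alpha\in\sigma}B_\alpha\times\prod_WX_W .
\end{equation}
Here $X_W$ is a cone of $\T(W)$, the factor $\oB_\alpha$ is the limit of $H$ in a cone
of $\HH$, and $B_\alpha\subset\oB_\alpha$ is the set where the depth is positive. Thus
$B_\alpha$ is an open horoball in that cone of $\HH$, or the entire cone if
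$\tau_\alpha=\infty$. In both cases $B_\alpha$ is a branching tree with closure
$\oB_\alpha$. In particular, $\oU_\sigma$ is the closure of $U_\sigma$.

We call the non-empty sets $U_P\cong\prod_{\alpha\in P}B_\alpha$ the \emph{cusps} of
$X$. By fact (b) and Lemma~\ref{Lem:Near}, every $x\in X$ lies in some $\oU_P$. Then
$\sigma(x)\subset P$, because any other curve crosses $P$. Hence the cusps are open,
connected and pairwise disjoint, and their union is dense.

If $x\in\oU_P$, the curves of $P\setminus\sigma(x)$ have depth $o(\lambda_k)$, so
resetting their lengths to $\ep$ does not change $x$. Thus $x$ has a representative
$x_k\in\T_{P_k}$ in which every curve of $P\setminus\sigma(x)$ has length exactly $\ep$.
We call such a representative \emph{reduced}.

\begin{definition}
The \emph{rank} of $x\in X$ is $|\sigma(x)|$ plus the number of pieces of $\sigma(x)$.
We write $\Xmax$ for the set of points of rank $n$.
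\end{definition}

Since $n=|\sigma(x)|+\sum_W\xi(W)$, a point $x$ lies in $\Xmax$ exactly when all pieces
of $\sigma(x)$ have complexity one. Since $n\ge2$, it has rank one exactly when it is
thick.

\subsection*{Local homology}
All homology is singular, with coefficients in $\Z/2$.

\begin{lemma}\label{Lem:Cut}
Let $Y$ be a cone of $\T(W)$, where $\xi(W)\ge1$, and let $y\in Y$ be represented by a
sequence of thick points. Then $Y\setminus\{y\}$ is disconnected.
\end{lemma}

\begin{proof}
Let $A\from\R\to\T(W)$ be a pseudo-Anosov axis with unit speed. By fact (c), after
applying a sequence of mapping classes we may assume that $y$ is represented by the
constant sequence $A(0)$. The axis then limits to a line $A_\omega$ in $Y$ with
$A_\omega(0)=y$. Let $\pi(z)$ be the parameter of a point of $A$ closest to $z$, and set
$h(z)=\lim_\omega\pi(z_k)/\lambda_k$ for $z\in Y$.

By Theorem~\ref{Thm:Contraction}, $h$ is well defined and locally constant off
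$A_\omega$. Moreover $|h(z)-t|\le2\,d(z,A_\omega(t))$ for all $z$ and $t$, because $\pi$
is a closest point projection. So $h$ is well defined and continuous on $Y$, and
$h(A_\omega(t))=t$. Therefore $\{h>0\}$ and $\{h\le0\}\setminus\{y\}$ are non-empty open
sets that partition $Y\setminus\{y\}$.
\end{proof}

\begin{proposition}\label{Prop:Rank}
The rank of $x$ is the least $j$ for which $H_j(X,X\setminus\{x\})\neq0$. Hence every
homeomorphism between cones of $\T$ preserves rank.
\end{proposition}

\begin{proof}
Take a reduced representative $(x_k)$. By \eqref{Eq:Product}, the neighborhood
$U_{\sigma(x)}$ of $x$ is a product of $r=\rank(x)$ path-connected spaces $Y_i$. Write
$x=(y_1,\dots,y_r)$. Each $Y_i\setminus\{y_i\}$ is disconnected. This is clear for the
trees $B_\alpha$, and for $X_W$ it follows from Lemma~\ref{Lem:Cut}, since $(x_k)_W$ is
thick. Hence $H_j(Y_i,Y_i\setminus\{y_i\})$ is zero for $j=0$ and non-zero for $j=1$.
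The sets $Y_i\setminus\{y_i\}$ are open, so excision and the K\"unneth formula give
\[
H_*\big(X,X\setminus\{x\}\big)\cong\bigotimes_{i=1}^rH_*\big(Y_i,Y_i\setminus\{y_i\}\big).
\]
The lowest non-zero degree on the right is $r$.
\end{proof}

\section{Splitting and Leaves}\label{Sec:Splitting}

In this section we show that the local product structure of $\Xmax$ is also determined
by the topology. An \emph{arc} is an embedded, compact, non-degenerate interval. A
\emph{slice} of a product is a subset obtained by fixing all coordinates but one. Two
different slices meet in at most one point. An arc in a product is \emph{straight} if it
lies in a slice; by the previous sentence, this is a local condition.

\begin{proposition}\label{Prop:Splitting}
Let $Y=\prod_{i=1}^nY_i$ and $Y'=\prod_{i=1}^nY'_i$ be products of branching trees. A
homeomorphism $F\from U\to U'$ between open subsets of $Y$ and $Y'$ takes straight arcs
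to straight arcs.
\end{proposition}

\begin{proof}
Fix $p\in U$ and let $p'=F(p)$. A \emph{cell} at $p$ is the germ at $p$ of a product of
segments $[p_i,a_i]$, which may be degenerate. Segments leaving $p_i$ in the same
direction have the same germ, so a cell amounts to a choice of at most one direction at
each $p_i$. An \emph{edge} is a cell with exactly one non-degenerate factor. A germ is
\emph{polyhedral} if it is a finite union of cells. A \emph{box} is a product of $n$
non-degenerate segments; its interior and boundary are understood as those of a cube.

\medskip\noindent\textbf{Step 1.}
\emph{If $Q\subset U$ is a box with $p$ in its interior, then the germ of $F(Q)$ at $p'$
is polyhedral.}

Let $\Sigma=F(\partial Q)$ and $\eta=\frac13d(p',\Sigma)>0$. Since $\Sigma$ is compact,
there are non-degenerate finite subtrees $Z_i\subset Y'_i$ such that $Z=\prod Z_i$
contains $p'$ and comes within $\eta$ of every point of $\Sigma$. Sliding each
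coordinate to the closest point of $Z_i$ homotopes $\Sigma$ into $Z$, and moves no point
more than $\eta$. Let $B$ be an open ball about $p'$ of radius less than $\eta$. As $Z$
is contractible, $F|_{\partial Q}$ is null-homotopic in $Y'\setminus\{q'\}$ for every
$q'\in B\setminus Z$.

On the other hand, let $q$ be an interior point of $Q$. The class of $Q$ in
$H_n(Y,Y\setminus\{q\})$ is a product of non-zero classes in the groups
$H_1(Y_i,Y_i\setminus\{q_i\})$, so it is non-zero. By excision, $F|_Q$ is non-zero in
$H_n(Y',Y'\setminus\{F(q)\})$. Since $Y'$ is contractible, $F|_{\partial Q}$ is non-zero
in $H_{n-1}(Y'\setminus\{F(q)\})$. We conclude that $F(Q)\cap B\subset Z$.

Shrink $B$ until $Z\cap B$ is a product of stars centered at the points $p'_i$. Then
$Z\cap B$ consists of finitely many open $n$--dimensional orthants, each of them open in
$Z\cap B$, together with a polyhedron of dimension $n-1$. The set $N=F(Q)\cap B$ is an
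$n$--manifold without boundary and is closed in $B$. By invariance of domain, $N$ meets
each orthant in an open and closed subset, so it either contains that orthant or misses
it. Also, no non-empty open subset of $N$ fits in the polyhedron of dimension $n-1$.
Hence $N$ is the closure in $B$ of a union of orthants, as required.

\medskip\noindent\textbf{Step 2.}
\emph{The map $F$ takes cells at $p$ to cells at $p'$, and edges to edges.}

Every cell at $p$ is the intersection of the germs of two boxes with $p$ in their
interiors. Indeed, in each factor we may take two segments through $p_i$ that share only
the chosen direction, or share no direction if none was chosen. Finite unions and
intersections of polyhedral germs are polyhedral. So, by Step~1, $F$ takes polyhedral
germs to polyhedral germs, and so does $F^{-1}$. The cells are exactly the polyhedral
germs that are not unions of two smaller ones, and the edges are the minimal cells other
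than the point. Both are therefore preserved.

\medskip\noindent\textbf{Step 3.}
Two distinct edges belong to different factors if and only if some cell contains both.
So $F$ takes two edges in one factor to two edges in one factor. The germ of a straight
arc at any of its points is an edge, or a union of two edges in one factor. Hence its
image is locally straight, and therefore straight.
\end{proof}

\subsection*{Leaves}
Return to a cone $X$ of $\T$. If all pieces of $\sigma$ have complexity one, then
\eqref{Eq:Product} identifies $U_\sigma$ with a product of $n$ branching trees. We call
such an identification a \emph{chart}. The charts lie in $\Xmax$ and cover it. An arc in
$\Xmax$ is \emph{straight} if, near each of its points, it is straight in some chart.
Proposition~\ref{Prop:Splitting}, applied to transition maps, shows that a straight arc
contained in a chart lies in a slice of that chart. Together with
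Proposition~\ref{Prop:Rank}, it also shows that \emph{every homeomorphism between cones
of $\T$ preserves straight arcs}.

\begin{definition}
Let $x$ lie in a cusp $U_P$ and let $\alpha\in P$. The set $\sigma=P\setminus\{\alpha\}$
has a single piece $W$, and $\xi(W)=1$. The \emph{leaf} $L_\alpha(x)$ is the
$X_W$--slice through $x$ of the chart $U_\sigma$.
\end{definition}

The leaf $L_\alpha(x)$ contains the $\alpha$--slice of $U_P$ through $x$, since both
arise by fixing the Fenchel--Nielsen coordinates of $\sigma$. It is isometric to an
entire cone of $\HH$. So it is complete, and hence closed in $X$.

\begin{lemma}\label{Lem:Leaf}
A straight arc that has a subarc in a leaf $L$ is contained in $L$.
\end{lemma}

\begin{proof}
Since $L$ is closed, the given subarc lies in a maximal subarc $J\subset L$. Near an
endpoint of $J$, the straight arc lies in the open set $U_\sigma$ that defines $L$, and
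hence in a slice of $U_\sigma$. That slice shares a subarc with $L$, so it equals $L$.
By maximality, $J$ is the whole arc.
\end{proof}

\section{Cusps are Permuted}\label{Sec:Cusps}

The goal of this section is to associate a homeomorphism of $S$ to a quasi-isometry of
$\T$. We begin by recognizing the cusps.

\begin{proposition}\label{Prop:Cusps}
Let $F\from X\to X'$ be a homeomorphism between cones of $\T$, and suppose that $X$ has
a thick point. Then $F$ maps each cusp onto a cusp.
\end{proposition}

\begin{proof}
By Proposition~\ref{Prop:Rank}, $X'$ also has a thick point, so all depths in both cones
are finite. An \emph{exit} from $x\in\Xmax$ is an injective path $c\from[0,t]\to X$ with
$c(0)=x$ and $c(t)\notin\Xmax$, such that $c([0,s])$ is straight for $0<s<t$. Exits are
preserved by $F$ and $F^{-1}$. We show that a point of $\Xmax$ lies in a cusp exactly
when it has no exit. This suffices, because the cusps are the components of their union.

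Suppose that $x\in U_P$ has an exit $c$. An initial subarc of $c$ lies in a slice of
$U_P$, and hence in a leaf $L$. By Lemma~\ref{Lem:Leaf}, $c([0,t))\subset L$. As $L$ is
closed, $c(t)\in L\subset\Xmax$, a contradiction.

Suppose now that $x\in\Xmax$ lies in no cusp. Then $\sigma(x)$ has a piece $W$ of
complexity one. Since $n\ge2$, some curve $\beta\in\sigma(x)$ borders $W$. In a reduced
representative of $x$, raise the length of $\beta$ to $\ep$, and keep all other
coordinates fixed. This gives a path in $X$ of finite length $\tau_\beta(x)$. Except for
its endpoint $z$, it lies in a slice of the chart $U_{\sigma(x)}$. We have
$\sigma(z)=\sigma(x)\setminus\{\beta\}$, and the piece of $\sigma(z)$ containing $W$
also contains $\beta$. That piece has complexity at least two, so $z\notin\Xmax$ and the
path is an exit.
\end{proof}

\subsection*{The map on pants decompositions}
Fix a $(K,C)$--quasi-isometry $f$ of $\T$. For an ordinary pants decomposition $P$ and
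$R>0$, let $\Delta_P(R)\subset\T$ be the set where all curves of $P$ have the same depth
and this depth is at least $R$. This set is path-connected, as one sees in
Fenchel--Nielsen coordinates.

\begin{lemma}\label{Lem:Pants}
There are $R>0$ and a bijection $\phi$ of the set of pants decompositions of $S$ such
that
\begin{equation}\label{Eq:Diagonal}
f\big(\Delta_P(R)\big)\subset\T_{\phi(P)}\qquad\text{for every }P .
\end{equation}
If $X$ is a cone with a thick point and $F\from X\to X'$ is induced by $f$, then
$F(U_P)=U_{\phi(P)}$ for every cusp $U_P$ of $X$, where $\phi(P)=(\phi(P_k))$.
\end{lemma}

\begin{proof}
We claim that for large $R$, every $P$ and every $x\in\Delta_P(R)$, some pants
decomposition has all its depths greater than $K+C$ at $f(x)$. Otherwise, choose
counterexamples $x_k\in\Delta_{P_k}(k)$, and let $\lambda_k$ be the common depth of the
curves of $P_k$ at $x_k$. In the cone based at $(x_k)$ with scales $\lambda_k$, the base
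point lies in a cusp. This cone has a thick point, obtained by raising the lengths of
$P_k$ to $\ep$. By Proposition~\ref{Prop:Cusps}, the point $(f(x_k))$ lies in a cusp,
which contradicts the choice of the $x_k$.

If $x,x'\in\Delta_P(R)$ and $d(x,x')\le1$, then the pants decomposition found at $f(x)$
has positive depths at $f(x')$. So it is also the one found at $f(x')$. Since
$\Delta_P(R)$ is path-connected, this pants decomposition depends only on $P$. We call
it $\phi(P)$, and \eqref{Eq:Diagonal} holds.

Let $X$ have a thick point. Its depths are finite, so each cusp $U_P$ contains a point
represented by a sequence in $\Delta_{P_k}(R)$: start from any point of $U_P$ and reset
all depths to $\lambda_k$. By \eqref{Eq:Diagonal}, the cusp $F(U_P)$ meets
$\oU_{\phi(P)}$. Cusps are open and disjoint, so $F(U_P)=U_{\phi(P)}$.

Finally, a coarse inverse of $f$ gives a map $\phi'$ in the same way. In a cone with
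constant base point, every ordinary pants decomposition has a non-empty cusp. Applying
the last paragraph to $F$ and $F^{-1}$ there shows that $\phi'$ is inverse to $\phi$.
\end{proof}

\subsection*{The map on curves}

\begin{proposition}\label{Prop:Curves}
The bijection $\phi$ is induced by a homeomorphism of $S$.
\end{proposition}

\begin{proof}
For an ordinary curve $\alpha$, let $\calP_\alpha$ be the set of ordinary pants
decompositions that contain it. If $\calP_\alpha\subset\calP_\gamma$, then
$\alpha=\gamma$. Indeed, any other curve of a pants decomposition can be exchanged while
$\alpha$ is kept.

Let $X$ be the cone with constant base point $o$ and scales $\lambda_k=k$, and let
$F\from X\to X$ be induced by $f$. Obtain $z_k$ from $o$ by pinching $\alpha$ to depth
$k$, with the other coordinates fixed. By Theorem~\ref{Thm:Product} this defines a point
$z\in X$. By fact (e) and Lemma~\ref{Lem:Near}, $z\in\oU_P$ for every
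$P\in\calP_\alpha$. Hence $F(z)\in\oU_{\phi(P)}$ for every such $P$.

Since $z$ is not thick, neither is $F(z)$. Choose $\beta\in\sigma(F(z))$. Then
$\beta\in\phi(P)$ for all $P\in\calP_\alpha$. In particular $\beta$ is an ordinary
curve, because $\phi(P)$ is finite, and
\[
\phi(\calP_\alpha)\subset\calP_\beta .
\]
The same argument for a coarse inverse gives a curve $\gamma$ with
$\phi^{-1}(\calP_\beta)\subset\calP_\gamma$. So $\calP_\alpha\subset\calP_\gamma$, which
forces $\gamma=\alpha$ and $\phi(\calP_\alpha)=\calP_\beta$.

By symmetry, $\alpha\mapsto\beta$ is a bijection of the set of curves, and it induces
$\phi$. It preserves disjointness in both directions, since $\alpha$ and $\alpha'$ are
disjoint exactly when $\calP_\alpha$ meets $\calP_{\alpha'}$. Now apply
Theorem~\ref{Thm:Ivanov}.
\end{proof}

\section{Bounding the Displacement}\label{Sec:Displacement}

We now prove the two theorems from the introduction. In each case we show that an
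induced homeomorphism of a cone is the identity.

\subsection*{Sublinear displacement}
Let $\Psi$ be the isometry of $\T$ given by the homeomorphism of
Proposition~\ref{Prop:Curves}. Replace $f$ by $\Psi^{-1}\circ f$, so that $\phi$ is the
identity. The next lemma follows the corresponding step of \cite{EMR18}.

\begin{lemma}\label{Lem:Thick}
The function $d(x,f(x))$ is bounded on the thick points of $\T$.
\end{lemma}

\begin{proof}
Fix pants decompositions $P$ and $P'$ that together fill $S$. Let $x$ be thick. By fact
(c), there is a mapping class $g$ such that $g^{-1}x$ lies in a fixed compact set. So
$x$ is a bounded distance from both $\Delta_{gP}(R)$ and $\Delta_{gP'}(R)$. By
\eqref{Eq:Diagonal} and fact (a), the curves of $gP\cup gP'$ have bounded length at
$f(x)$. By fact (d), $g^{-1}f(x)$ also lies in a fixed compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sublinear}]
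If the displacement of $f$ is not sublinear, there are points $x_k$ with
$\lambda_k=d(o,x_k)\to\infty$ and $\inf_k d(x_k,f(x_k))/\lambda_k>0$. Let $X$ be the
cone based at $o$ with these scales. The induced map $F\from X\to X$ moves the point
$(x_k)$. We get a contradiction by showing that $F$ fixes each $\oU_P$ pointwise.

By Lemma~\ref{Lem:Pants}, $F$ preserves $U_P$, and hence also
$\oU_P=\prod_{\alpha\in P}\oB_\alpha$. Call two points of $\oU_P$ \emph{aligned} if they
differ in at most one coordinate. Distinct points of $U_P$ are aligned exactly when a
straight arc in $U_P$ joins them, so $F$ preserves alignment on $U_P$. An aligned pair
in $\oU_P$ is a limit of aligned pairs in $U_P$, obtained by pushing every coordinate
slightly into its horoball. So $F$ preserves alignment on $\oU_P$.

We show that $F$ fixes $x\in\oU_P$ by induction on $|\sigma(x)|$. If
$\sigma(x)=\emptyset$, a reduced representative of $x$ consists of thick points, and
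Lemma~\ref{Lem:Thick} gives $F(x)=x$. Otherwise, choose $\alpha\in\sigma(x)$. Its depth
is finite, so every direction at $x_\alpha$ but one leads down to the boundary of the
horoball $\oB_\alpha$. Hence the $\alpha$--slice of $\oU_P$ through $x$ contains a
tripod $Z$ with center $x$, at whose ends $\tau_\alpha$ vanishes. By induction, $F$
fixes these ends. Every point of $F(Z)$ is therefore aligned with all three ends, and so
lies in the same slice. Lemma~\ref{Lem:Tripod}, with $c=0$, gives $F(x)=x$.
\end{proof}

\subsection*{Bounded displacement}
In the next proposition the cone is arbitrary, and depths may be infinite.

\begin{proposition}\label{Prop:Identity}
Let $F$ be a homeomorphism of a cone $X$ of $\T$ onto itself. If $d(x,F(x))\le1$ for all
$x\in X$, then $F$ is the identity.
\end{proposition}

\begin{proof}
The union of the cusps is dense, so it suffices to show that $F$ fixes each point $x$ of
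a cusp $U_P$. We use induction on the number of curves $\alpha\in P$ with
$\tau_\alpha(x)\le3$.

Suppose that there are none, and let $\alpha\in P$. In the $\alpha$--slice of $U_P$,
take a tripod $Z$ with center $x$ and legs of length $2$. All depths of $P$ exceed $1$
on $Z$, so $F(Z)\subset U_P$. The arc joining two ends of $Z$ is straight, so its image
lies in a slice through $F(x)$. The $\alpha$--coordinates of the two ends are $4$ apart,
and $F$ changes each by at most $1$, so this is the $\alpha$--slice. Thus all of $F(Z)$
lies in one $\alpha$--slice. Lemma~\ref{Lem:Tripod}, applied in $B_\alpha$, gives
$F(x)_\alpha=x_\alpha$. Since $\alpha$ was arbitrary, $F(x)=x$.

Now suppose that $\tau_\alpha(x)\le3$ for some $\alpha\in P$, and let $L=L_\alpha(x)$.
The $\alpha$--slice of $U_P$ through $x$ contains an arc $J$ on which $\tau_\alpha>3$.
We have $J\subset L$, and by induction $F$ fixes $J$ pointwise. Every point of the tree
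$L$ lies on an arc in $L$ that overlaps $J$ in a subarc. The image of that arc is
straight and contains the same subarc, so it lies in $L$ by Lemma~\ref{Lem:Leaf}. Hence
$F(L)\subset L$. Since $L$ is a cone of $\HH$, it contains a tripod with center $x$ and
legs of length $2$. Lemma~\ref{Lem:Tripod} gives $F(x)=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Bounded}]
We use a standard point-selection argument. Suppose that no such $D$ exists. Then there
are $(K,C)$--quasi-isometries $f_k$ with sublinear displacement
$\delta_k(x)=d(x,f_k(x))$, and points $p_k$ with $\delta_k(p_k)\ge k$. By sublinearity,
the function
\[
x\mapsto\delta_k(x)-\tfrac1k\,d(x,p_k)
\]
is bounded above. Choose $q_k$ where it is within $1$ of its supremum, and put
$\lambda_k=\delta_k(q_k)$. Then $\lambda_k\ge k-1$, and the triangle inequality gives
\begin{equation}\label{Eq:Select}
\delta_k(x)\le\lambda_k+1+\tfrac1k\,d(x,q_k)\qquad\text{for all }x\in\T .
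\end{equation}
Let $X$ be the cone based at $(q_k)$ with scales $\lambda_k$. Since
$d(q_k,f_k(q_k))=\lambda_k$, the maps $f_k$ induce a homeomorphism of $X$ onto itself
that moves the base point by exactly $1$. By \eqref{Eq:Select}, it moves every point by
at most $1$. This contradicts Proposition~\ref{Prop:Identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Given $f$, take $\Psi$ from Theorem~\ref{Thm:Sublinear}. The map $\Psi^{-1}\circ f$ is a
$(K,C)$--quasi-isometry with sublinear displacement. By Theorem~\ref{Thm:Bounded}, for
every $x\in\T$,
\[
d\big(f(x),\Psi(x)\big)=d\big(\Psi^{-1}f(x),x\big)\le D(S,K,C).\qedhere
\]
\end{proof}

\end{document}
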